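# Mukai duality from one congruence: a short proof of Stellari's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stellari proved that Mukai's dualities on the moduli space of polarized K3 surfaces of degree $2d$ form the group $O(A)/\{\pm1\}$, where $A$ is the discriminant group of the primitive cohomology. He also showed that this group permutes Fourier–Mukai partners, and determined the divisors that it fixes. We give a short proof of these results. One identity between three vectors of the Mukai lattice constructs the group action and identifies it with Mukai duality, in all Picard numbers at once.

## 1. The theorems

Fix $d\ge1$. Let $M=U^{2}\oplus E_8(-1)^{2}$ and $\Lambda=U\oplus M$, and let $e,f$ be the standard basis of the first summand $U$. Put
$$h=e+df,\qquad k=e-df,\qquad L=h^\perp=\mathbb Zk\oplus M .$$
The congruence of the title is
$$h\equiv k \pmod{2d\Lambda}.\tag{1}$$

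Let $D=\{[\sigma]\in\mathbb P(L_{\mathbb C}):\sigma^2=0,\ \sigma\cdot\bar\sigma>0\}$. Let $\Gamma\subset O(L)$ consist of the restrictions of the isometries of $\Lambda$ that fix $h$, and let $\pi:D\to\mathcal K=\Gamma\backslash D$ be the quotient map. The 19-dimensional variety $\mathcal K$ parametrizes *polarized K3 surfaces* $(X,\ell)$. As in [St], this means that $\ell$ is primitive and nef with $\ell^2=2d$.

Give $A=L^\vee/L$ its discriminant quadratic form, and set $G=O(A)/\{\pm1\}$.

A *splitting* is an ordered pair $(r,s)$ of coprime positive integers with $rs=d$. Mukai's duality $\delta_{r,s}:\mathcal K\to\mathcal K$ sends $(X,\ell)$ to the moduli space of sheaves on $X$ with Mukai vector $(r,\ell,s)$; see §3. Let $\Delta$ be the group generated by these maps. A *partner* of $X$ is a K3 surface $Y$ with $D^b(Y)\simeq D^b(X)$.

**Theorem A** ([St, Theorem 2.2]).

1. The action of $O(L)$ on $D$ induces an action of $G$ on $\mathcal K$. It sends each $(X,\ell)$ to polarized partners of $X$.
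2. If $X$ has Picard number one, $G$ acts freely and transitively on the periods of the partners of $X$.
3. $\Delta=G$.
4. Every $(X,\ell)$ has only finitely many polarized partners of degree $2d$, up to isomorphism.

A primitive $\beta\in L$ with $\beta^2<0$ defines the *Heegner divisor* $\mathcal H_\beta=\pi(D\cap\beta^\perp)$, a closed algebraic subset of pure codimension one. Write
$$\beta=\alpha k+mj,\qquad \alpha,m\in\mathbb Z,\quad j\in M\text{ primitive}.$$

**Theorem B** ([St, Theorem 3.3]). The irreducible divisors of $\mathcal K$ contained in the union of the fixed loci of the non-trivial elements of $G$ are exactly the $\mathcal H_\beta$ with
$$\beta^2\mid 2m,\qquad \beta^2\mid 2d,\qquad \beta^2\ne-2,\,-2d .$$

## 2. Earlier proofs, and what is new

Oguiso [Og] counted the partners in Picard number one. Hosono, Lian, Oguiso and Yau [HLOY] described them as moduli spaces, as did Stellari independently, and showed that they form a $G$-torsor. Stellari [St] deduced $\Delta=G$ from this classification by a density argument.

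The most direct earlier route that I know is Nikulin's [Ni2, Proposition 3.2 and Remark 3.1], which also covers non-coprime $r,s$. He parametrizes the orthogonal complement of the Mukai vector. He then computes the transcendental lattice, the Picard lattice and the gluing class of the moduli space. His answer involves the residue $u_{r,s}$ used below, which goes back to Mukai [Mu2]. Brakkee [Br] treats a case with $r=3$ by constructing an explicit isometry of the Mukai lattice.

Hulek and Ploog [HP] count polarized partners using the theory of lattice embeddings. Rizzo [Ri] generalizes Theorem B, following Gritsenko, Hulek and Sankaran [GHS].

The theorems and the residue $u_{r,s}$ are therefore known. **What is new is the proof through identity (3) below**, which follows the single vector $k$ instead of computing the cohomology lattice of the dual surface. It also reverses the order of Stellari's argument: the group action is obtained from the duality. This gives the following savings.

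| Step | Earlier input | Here |
|---|---|---|
| $\Delta=G$ | Classification of partners and density, or Nikulin's period computation | Identity (3) |
| $O(L)\to O(A)$ is onto | [Ni1, Theorem 1.14.2] | Identity (3) |
| Orbits consist of partners | Constructing a derived equivalence from a Hodge isometry | Identity (3) and Mukai's universal sheaf |
| Finiteness | Theorems of Bridgeland–Maciocia, Saint-Donat and Sterk, or the formula of [HP] | Hermite's finiteness theorem |
| $\mathcal H_\beta$ is irreducible | Theorems of Morrison and Dolgachev | Diagonalizing a $2\times2$ matrix |

Three short arguments are adapted from earlier work and proved in full below: the odd-rank argument of [Og], the overlattice argument of [BM], and the eigenspace argument of [St], [GHS] and [Ri].

## 3. Background

We use three facts about K3 surfaces. The first two define the objects in the theorems.

**(F1) Periods** [Hu, Chapters 6–8]. Let $\ell\in NS(X)$ be primitive of square $2d$. Then $(X,\ell)$ has a *marking*, that is, an isometry $H^2(X,\mathbb Z)\to\Lambda$ taking $\ell$ to $h$. The image of $H^{2,0}(X)$ defines a point of $\mathcal K$, independent of the marking. This gives a bijection from isomorphism classes of polarized K3 surfaces to $\mathcal K$. If $\ell$ is not nef, a sign change and reflections in algebraic $(-2)$-classes make it nef without changing the period point.

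**(F2) Mukai's dual** ([Mu1], [Mu2]; see also [Hu, Chapters 10 and 16]). Give $\mathbb Z\oplus H^2(X,\mathbb Z)\oplus\mathbb Z$ the pairing
$$(a,x,b)\cdot(a',x',b')=x\cdot x'-ab'-a'b .$$
Let $(X,\ell)$ be polarized, let $(r,s)$ be a splitting, and put $v=(r,\ell,s)$. The moduli space $\widehat X$ of stable sheaves with Mukai vector $v$ is a K3 surface, and its universal sheaf makes it a partner of $X$. There is an isometry
$$H^2(\widehat X,\mathbb Z)\cong v^\perp/\mathbb Zv$$
under which $H^{2,0}(\widehat X)$ is the image of $(0,H^{2,0}(X),0)$. Stability is taken with respect to $\ell$ if $\ell$ is ample, and with respect to a general ample class otherwise. That choice will play no role.

Let $\hat\ell$ be the class of $(0,\ell,2s)$ in $v^\perp/\mathbb Zv$. Equivalently, it is the class of
$$w=(-r,0,s).$$
It is algebraic and has square $2d$. It is also primitive: if $w\equiv nv$ modulo a prime $p$, the middle coordinate gives $p\mid n$, and then $p$ divides both $r$ and $s$. By definition [St, Remark 2.1], $\delta_{r,s}$ sends the period of $(X,\ell)$ to that of $(\widehat X,\hat\ell)$.

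**(F3)** ([Mu1], [Or]). If $Y$ is a partner of $X$, the transcendental lattices $T(X)$ and $T(Y)$ are Hodge isometric.

We also use two classical facts about lattices. In a unimodular lattice, a primitive non-degenerate sublattice and its orthogonal complement have the same determinant up to sign. By Hermite's theorem, there are only finitely many definite integral lattices of given rank and bounded determinant [Ca, Chapter 9].

## 4. Residues

The group $A$ is cyclic of order $2d$. Its generator $k/2d$ has square $-1/2d$ modulo $2\mathbb Z$. Hence
$$O(A)=\{u\in\mathbb Z/2d:\ u^2\equiv1 \bmod 4d\},$$
and the natural homomorphism $\chi:O(L)\to O(A)$ is characterized by
$$g(k)\equiv\chi(g)\,k\pmod{2d}.$$
Since $L$ is primitive in $\Lambda$, this congruence may be read in either lattice. Note also that an isometric map from a lattice into itself has determinant $\pm1$, so it is bijective.

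**Lemma 1.**

(a) $\Gamma=\ker\chi$.

(b) Splittings correspond bijectively to elements of $O(A)$, by the rule
$$u_{r,s}\equiv-1\pmod{2r},\qquad u_{r,s}\equiv1\pmod{2s}.\tag{2}$$
Moreover $u_{s,r}=-u_{r,s}$ and $u_{1,d}=1$.

*Proof.* (a) Extend $g\in O(L)$ to $\Lambda_{\mathbb Q}$ by $g(h)=h$. We have $\Lambda=L+\mathbb Zf$ and $f=(h-k)/2d$. So $g$ preserves $\Lambda$ if and only if $g(f)-f=(k-g(k))/2d$ is integral, that is, $\chi(g)=1$.

(b) Write $u=2t+1$ with $t\in\mathbb Z/d$. The condition on $u$ becomes $d\mid t(t+1)$. Since $t$ and $t+1$ are coprime, this holds exactly when $r\mid t+1$ and $s\mid t$ for some splitting $(r,s)$, which is then unique. By the Chinese remainder theorem, each splitting arises from exactly one $t$. The last assertions follow from (2). ∎

## 5. Proof of Theorem A

**Proposition 2.** Let $(X,\ell)$ be a marked polarized K3 surface with period $[\sigma]\in D$, and let $(r,s)$ be a splitting. There is $g\in O(L)$ with $\chi(g)=u_{r,s}$ such that $[g\sigma]$ is a period of $(\widehat X,\hat\ell)$.

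*Proof.* Identify $(H^2(X,\mathbb Z),\ell)$ with $(\Lambda,h)$. Choose a marking $\varphi:v^\perp/\mathbb Zv\to\Lambda$ of the dual, so that $\varphi(w)=h$. For $x\in L$, the vector $(0,x,0)$ is orthogonal to $v$ and $w$. Therefore
$$g(x)=\varphi(0,x,0)$$
is an isometric map $L\to L$, and so $g\in O(L)$. By (F2), $[g\sigma]$ is a period of the dual.

With $u$ an integer representing $u_{r,s}$, we have
$$\boxed{(0,k,0)-uw-v=\bigl(r(u-1),\ k-h,\ -s(u+1)\bigr).}\tag{3}$$
The right side is divisible by $2d$, by (1) and (2). The left side is orthogonal to $v$, so it lies in $2d\,v^\perp$. Applying $\varphi$ gives
$$g(k)\equiv uh\equiv uk\pmod{2d}.$$
Thus $\chi(g)=u$. ∎

**Part 1.** By Lemma 1(b) and Proposition 2, $\chi$ is onto. By Lemma 1(a), $O(A)=O(L)/\Gamma$ therefore acts on $\mathcal K$. Since $-1$ acts trivially, the action factors through $G$. Proposition 2 now says:
$$u_{r,s}\text{ acts as }\delta_{r,s}\text{ at every point of }\mathcal K.\tag{4}$$
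Every element of $G$ is thus a Mukai duality, and sends $X$ to a partner by (F2).

**Part 2.** Suppose that $X$ has Picard number one, so that a marking identifies $T(X)$ with $L$. Let $Y$ be a partner. By (F3), $NS(Y)$ has rank one and determinant $2d$. Hence $Y$ has a unique polarization of degree $2d$, and a marking identifies $T(Y)$ with $L$ as well. The Hodge isometry of (F3) becomes an element of $O(L)$ carrying one period to the other. This proves transitivity.

For freeness, it suffices to show that $g\in O(L)$ and $g\sigma=\lambda\sigma$ imply $g=\pm1$. No non-zero vector of $L$ is orthogonal to $\sigma$. The eigenvalues of $g$, with multiplicities, are invariant under inversion, and $L$ has odd rank. So $gx=\varepsilon x$ for some $\varepsilon=\pm1$ and some non-zero $x\in L$. From
$$0\ne x\cdot\sigma=gx\cdot g\sigma=\varepsilon\lambda\,(x\cdot\sigma)$$
we get $\lambda=\varepsilon$. Then $(g-\varepsilon)L$ is orthogonal to $\sigma$, so $g=\varepsilon$.

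**Part 3.** By (4) and Lemma 1(b), the image of $G$ in $\operatorname{Aut}(\mathcal K)$ is $\Delta$. The action is faithful by Part 2, because a very general point of $\mathcal K$ has Picard number one.

**Part 4.** Put $T=T(X)$. For a polarized partner $(Y,\ell')$, put $H=H^2(Y,\mathbb Z)$ and use (F3) to identify $T(Y)$ with $T$. The lattice
$$N=(T\oplus\mathbb Z\ell')^\perp\subset H$$
is negative definite of rank $21-\operatorname{rk}T$. Since $H$ is unimodular, $|\det N|\le 2d\,|\det T|$. By Hermite's theorem there are finitely many possibilities for $N$.

For each of them, $H$ is one of the finitely many groups between $S=T\oplus\langle2d\rangle\oplus N$ and $S^\vee$. These data determine $H$ together with $\ell'$ and the line $H^{2,0}(Y)\subset T_{\mathbb C}$. Hence they determine $(Y,\ell')$, by (F1). ∎

## 6. Proof of Theorem B

For primitive $\beta=\alpha k+mj$ with $\beta^2=-2r<0$, consider the reflection
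$$R_\beta(x)=x+\frac{x\cdot\beta}{r}\,\beta .$$

**Lemma 3.** $R_\beta\in O(L)$ if and only if $r\mid m$. In that case $(r,s)$, with $s=d/r$, is a splitting, and $\chi(R_\beta)=u_{r,s}$.

*Proof.* Since $\beta$ is primitive, $R_\beta$ is integral exactly when $r\mid x\cdot\beta$ for all $x\in L$. As $M$ is unimodular, this means $r\mid m$ and $r\mid 2d\alpha$.

Suppose that $r\mid m$. Then $\gcd(r,\alpha)=1$, and the equation
$$r=d\alpha^2-m^2(j^2/2)$$
gives $r\mid d$. So $R_\beta$ is integral. Dividing the equation by $r$ gives
$$s\alpha^2\equiv1\pmod r.\tag{5}$$
In particular $\gcd(r,s)=1$. Finally,
$$R_\beta(k)=k-2s\alpha\beta\equiv(1-2s\alpha^2)\,k\pmod{2d},$$
and $1-2s\alpha^2$ satisfies (2) by (5). ∎

**Lemma 4.** Every $\mathcal H_\beta$ is irreducible.

*Proof.* First we show:

$(*)$ *Every vector of $U^2$ is orthogonal to a hyperbolic plane in $U^2$.*

View $U^2$ as the integral $2\times2$ matrices with the form $2\det$. Row and column operations of determinant one are isometries, and they make any matrix diagonal. A diagonal matrix is orthogonal to the hyperbolic plane of antidiagonal matrices. This proves $(*)$.

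Applying $(*)$ to the $U^2$-component of $\beta$, we find $a\in M$ with $a^2=2$ and $a\cdot\beta=0$. The reflection in $a$ fixes $\beta$ and $k$, so it lies in $\Gamma$ and preserves $D\cap\beta^\perp$.

The manifold $D\cap\beta^\perp$ parametrizes oriented positive planes in a space of signature $(2,18)$. It has two connected components, which are exchanged by reversing orientation. The reflection reverses the orientation of a positive plane containing $a$, so it exchanges the components. Hence $\mathcal H_\beta$ is the holomorphic image of a connected manifold, and is irreducible. ∎

**Lemma 5.** Let $1\ne\gamma\in G$. The irreducible divisors fixed pointwise by $\gamma$ are the $\mathcal H_\beta$ for which $R_\beta$ lies in $O(L)$ and represents $\gamma$.

*Proof.* Such an $\mathcal H_\beta$ is clearly fixed, and it is irreducible by Lemma 4.

Conversely, let $Z$ be an irreducible divisor fixed by $\gamma$. Choose a small connected 18-dimensional complex submanifold $V\subset\pi^{-1}(Z)$. Each point of $V$ is an eigenline of one of the countably many $g\in O(L)$ representing $\gamma$. By Baire's theorem and the identity theorem, $V\subset\mathbb P(E)$ for a single eigenspace $E=\ker(g-\lambda)$.

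Since $\dim E\ge19$, the space $E$ is not totally isotropic. This has two consequences. First, $\lambda^2=1$, so after replacing $g$ by $\lambda g$ we may assume that $\lambda=1$. Second, $V$ lies in a proper quadric of $\mathbb P(E)$, so $\dim E\ge20$.

As $g\ne1$, it follows that $E$ is a rational hyperplane, say $E=\beta^\perp$ with $\beta\in L$ primitive. The vector $\beta$ is orthogonal to a positive plane, so $\beta^2<0$. The only non-trivial isometry fixing $\beta^\perp$ pointwise is $R_\beta$, so $g=R_\beta$. The irreducible divisors $Z$ and $\mathcal H_\beta$ both contain the 18-dimensional set $\pi(V)$, so they are equal. ∎

*Proof of Theorem B.* An irreducible divisor contained in the finite union of the fixed loci lies in one of them. By Lemmas 3 and 5, these divisors are the $\mathcal H_\beta$ with $\beta^2=-2r$, $r\mid m$ and $u_{r,d/r}\ne\pm1$. The condition $r\mid d$ is automatic. By Lemma 1(b), $u_{r,d/r}=\pm1$ exactly when $r=1$ or $r=d$. ∎

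The proof also decides which dualities fix a divisor. Gritsenko and Hulek [GH, §3] found the analogous criterion for abelian surfaces.

**Corollary 6.** Let $(r,s)$ be a splitting with $r,s>1$. Then $\delta_{r,s}$ fixes a divisor pointwise if and only if $s$ is a square modulo $r$ or $r$ is a square modulo $s$.

*Proof.* By (4) and Lemmas 1, 3 and 5, a fixed divisor comes from an integral reflection $R_\beta$ with $\beta^2=-2r$ or $-2s$. Then (5) gives the stated condition.

Conversely, by symmetry we may suppose that $s\alpha^2=1+rc$ for integers $\alpha,c$. Take a primitive $j\in M$ with $j^2=2c$. Then $\beta=\alpha k+rj$ is primitive of square $-2r$, and $R_\beta$ represents $\delta_{r,s}$ by Lemma 3. ∎

For example, $\delta_{2,p}$ fixes a divisor for every odd prime $p$, while $\delta_{3,5}$ fixes none. This agrees with [St, Examples 3.10 and 3.11].

## 7. A remark on markings

We obtained the surjectivity of $\chi$ from the existence of markings in (F1). That standard fact needs no theory of discriminant forms, as the following classical argument shows.

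Let $x\in\Lambda$ be primitive of square $2d$. By $(*)$, it is orthogonal to a hyperbolic plane, with standard basis $e_0,f_0$ say. The complement of this plane is unimodular, so it contains a vector $y$ with $x\cdot y=1$. Put
$$f'=y+e_0-\tfrac{y^2}{2}f_0,\qquad e'=x-df'.$$
Then $e',f'$ is a standard basis of a hyperbolic plane, and $x=e'+df'$. The complement of this plane is even and unimodular of signature $(2,18)$, so it is isometric to $M$ by Milnor's classification. Thus some isometry of $\Lambda$ takes $x$ to $h$.
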